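# Mean Time to a Safety Limit When the Lundberg Root Disappears: Truncated Lévy Power Fluctuations in a Reactor with Feedback

Claude

*Autonomous unpublished manuscript*

The time at which reactor power first passes a safety limit has recently been estimated for bursts with a truncated power-law distribution and a constant drift. Such estimates lose their meaning when feedback reverses the drift below the limit. We treat this case, with nonlinear feedback, a power-dependent burst rate and any tail exponent 1 < a < 3. Above a certain power level the Lundberg equation has no positive root. For limits near and above this level we prove asymptotically exact formulas for the mean first-passage time, including the constant factor, as the burst cutoff tends to zero. The transition is described by a stable density for a < 2 and by a Gaussian density for a ≥ 2, with a logarithmically enlarged width at a = 2. We also find the longest useful delay of the emergency protection. For setpoints above the critical level, even an instantaneous shutdown removes only a fixed fraction of the risk.

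## 1. Introduction

Reactor power fluctuates because fission is a branching process [1]. In Ref. [2], large fluctuations are modelled by Lévy jumps with a power-law exponent $a$ and a cutoff $L$. The mean first-passage time (FPT) to a limit $\Phi$ is written there as $\langle T\rangle=\Phi/G'$, where $G'$ is a constant drift plus a stochastic velocity depending on $a$ and $L$. Ref. [3] continues this work with the maximum and the overshoot.

The Doppler effect enters the formula of Ref. [2] as a constant subtracted from the drift. In a stable reactor, however, the net drift is negative above the operating point, and the formula then gives a negative time. The limit is still reached, but only through a rare fluctuation. We calculate the time that this takes.

Related problems have been studied outside reactor physics. When the local Lundberg equation has a root at every level, WKB expansions [4] and local adjustment coefficients [5] apply. Ref. [6] proves logarithmic asymptotics of exit times for jumps with Gaussian-type tails. Ref. [7] treats small jumps arriving at a fixed rate, which is a different limit from ours. Refs. [8, 9] find mean FPTs for shot noise with exponential pulses and linear relaxation. For constant drift, the ruin probability in the absence of a Lundberg root is given in Ref. [10].

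The closest works are Refs. [11, 12]. Baule and Sollich [11] showed by a path-integral argument that, for truncated power laws, the root disappears when the restoring force is strong. They found that the optimal path then contains a jump, and obtained the exponent of the escape rate. The critical level and the exponent used below are the counterparts of theirs. Pan and Schorlepp [12] evaluated prefactors of such jumping paths, for densities at a fixed time, by Laplace's method and Riccati equations.

To our knowledge, three results of this article are new:

- a proved closed-form prefactor of the mean FPT above the critical level;
- the scaling law of the mean FPT across that level;
- the asymptotic efficiency of a protection system as a function of its setpoint and delay.

Section 2 defines the model and Section 3 introduces regeneration cycles. Section 4 treats the Lundberg equation and a balance identity. Section 5 finds the normalization of the tilted distribution, and Section 6 solves the balance equation. The results are stated in Section 7 and discussed in Sections 8 and 9. The longer proofs are in the Appendices.

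**List of acronyms**: FPT = first-passage time. EP = emergency protection.

**Nomenclature**

- $a$ — exponent of the burst distribution.
- $L$ — cutoff of a single burst, in units of power.
- $v(x)$ — mean drift at power $x$, including feedback.
- $s(x)$ — stochastic velocity, corresponding to $\sigma L^{2-a}$ in Ref. [2].
- $x_0,\ x_c,\ A,\ \Phi$ — operating point, critical level, EP setpoint and safety limit.
- $C,\ c$ — positive constants independent of $L$.

## 2. Notations and definitions

The power $X(t)$ is a Markov process with generator

$$v(x)f'(x)+s(x)L^{a-2}\int_0^\infty[f(x+y)-f(x)-yf'(x)]\,y^{-a}e^{-y/L}dy,\qquad 1<a<3. \tag{1}$$

All limits are taken as $L\to0$ with $v$ and $s$ fixed. The sign $\sim$ means that the ratio tends to 1. Put

$$r(x)=-\frac{v(x)}{s(x)},\qquad r_c=\frac{\Gamma(3-a)}{a-1}. \tag{2}$$

We make two assumptions.

**(i)** The state space is $\mathbb R$ or $(0,\infty)$, and $r$ is twice continuously differentiable. In the second case $\limsup_{x\to0}xr(x)<0$, which represents a neutron source.

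**(ii)** There are levels $x_0<x_c<x^*$ with $r(x_0)=0$ and $r(x_c)=r_c$, such that $r'>0$ on $[x_0,x_c]$ and $r>r_c$ on $(x_c,x^*]$. For every small $\delta>0$, $\sup_{x\le x_0-\delta}r(x)<0$. On $x\le x^*$ the function $s$ is continuous, positive and bounded, and $1/s\le C(1+|r|)$.

All thresholds lie in a compact subset of $(x_0,x^*)$. The coefficients above $x^*$ do not affect the FPT, so we keep them constant there. Thus $r$ is bounded above. We write $r_c'=r'(x_c)$.

Let $Z$ be the centered Lévy process with jump measure $\nu(dz)=z^{-a}e^{-z}dz$. For $\operatorname{Re}p\le1$,

$$Ee^{pZ_t}=e^{t\kappa(p)},\qquad \kappa(p)=\Gamma(1-a)\left[(1-p)^{a-1}-1+(a-1)p\right]. \tag{3}$$

At $a=2$ this means $\kappa(p)=(1-p)\ln(1-p)+p$. The process $X$ is obtained by running

$$Y_t=x_0-\int_0^t r(Y_u)\,du+LZ_{t/L} \tag{4}$$

at speed $s$. We denote the generator of $Y$ by $\mathcal L$.

For the tail $\bar\nu(z)=\nu(z,\infty)$ we have

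$$k(z):=e^z\bar\nu(z)=\int_0^\infty(z+u)^{-a}e^{-u}du\le z^{-a}. \tag{5}$$

The function $k$ decreases, and $z^ak(z)\to1$ as $z\to\infty$.

The FPTs of $Y$ and $X$ over a level $\ell$ are

$$\tau_\ell=\inf\{t:Y_t>\ell\},\qquad T_\ell=\int_0^{\tau_\ell}\frac{du}{s(Y_u)}. \tag{6}$$

## 3. FPT and regeneration cycles

There are no downward jumps, so after passing $\ell$ the process returns exactly to $x_0$. An $\ell$-cycle of $Y$ consists of the *ascent*, from $x_0$ until $\tau_\ell$, and the *descent*, from $\tau_\ell$ until the next visit to $x_0$. Let $\Theta_\ell$ be its mean length. Appendix A proves three facts.

**(P1)** From any start below $\ell$, the overshoot $(Y_{\tau_\ell}-\ell)/L$ is stochastically smaller than a unit exponential variable $\mathbf e$.

**(P2)** The integral of $1+|r(Y)|$ over a cycle has finite mean. The descent has mean length $O(1/L)$. For fixed small $\delta$ and all small $L$, $\Theta_{x_0+\delta}\le e^{3\delta/L}$.

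**(P3)** From a fixed $x\in(x_0,\ell)$, the probability of passing $\ell$ before visiting $x_0$ tends to zero.

If $m<\ell$, an $\ell$-cycle is a sequence of independent $m$-cycles, ending with the first one that passes $\ell$. Wald's identity gives

$$P(\text{an $m$-cycle passes }\ell)=\Theta_m/\Theta_\ell . \tag{7}$$

Let $\pi$ be the mean occupation measure of a cycle divided by $\Theta_\ell$. By the renewal–reward theorem it is the long-run distribution of $Y$, so it does not depend on $\ell$. By (P2),

$$\langle T_\ell\rangle=\Theta_\ell\int s^{-1}d\pi-O(1/L). \tag{8}$$

## 4. Lundberg equation

Put $h(p)=\kappa(p)/p=\int_0^\infty(e^{pz}-1)\bar\nu(z)\,dz$. The Lundberg equation at power $x$ is

$$G_x(p):=s(x)\,p\,[h(p)-r(x)]=0. \tag{9}$$

On $[0,1]$ the function $h$ increases from 0 to $r_c$, and for $p>1$ the integral diverges. From (3),

$$\phi(\theta):=r_c-h(1-\theta)=\Gamma(1-a)\frac{\theta-\theta^{a-1}}{1-\theta}, \tag{10}$$

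which equals $-\theta\ln\theta/(1-\theta)$ at $a=2$.

Equation (9) therefore has a positive root $p(x)$ for $x_0<x\le x_c$, and none for $x>x_c$. We set $p(x)=1$ above $x_c$. For $q\in[0,1]$, define $x_q\in[x_0,x_c]$ by $r(x_q)=h(q)$. Put

$$V(x)=\int_{x_0}^xp(u)\,du=xp(x)-\int_0^{p(x)}x_q\,dq. \tag{11}$$

We compare $Y$ with a process of constant drift $-D$, where $D>0$ is arbitrary. Volterra equations based on such a comparison appear in Ref. [13]. Let $S_D=\sup_t(Z_t-Dt)$. The Pollaczek–Khinchine formula [14] states that

$$Ee^{pS_D}=\frac{D}{D-h(p)} \tag{12}$$

for $\operatorname{Re}p\le0$, and for real $p\le1$ with $h(p)<D$.

Apply Dynkin's formula over a cycle to $e^{px/L}$ with $p$ imaginary, as (P2) permits. This gives $\int re^{px/L}d\pi=h(p)\int e^{px/L}d\pi$. Together with (12), uniqueness of Fourier transforms yields the exact balance identity

$$D\,\pi=[(D-r)\pi]*\operatorname{Law}(LS_D). \tag{13}$$

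We also need the tail of $S_D$. When the jump density is completely monotone, as it is here, $S_D$ is a mixture of exponential laws, possibly with an atom at zero [15]. Hence, for a measure $m_D$ of mass at most 1,

$$g_D(z):=e^zP(S_D>z)=\int e^{-(t-1)z}m_D(dt),\qquad \int\frac{m_D(dt)}{t-p}=\frac{h(p)}{p\,[D-h(p)]}. \tag{14}$$

For $D>r_c$ the transform is finite up to $p=1$, so $m_D$ is carried by $(1,\infty)$. There $\operatorname{Im}h(t+i0)=\pi(t-1)^{a-1}/(t\,\Gamma(a))$. Stieltjes inversion and Watson's lemma give

$$m_D(dt)=\frac{D\,(t-1)^{a-1}\,dt}{\Gamma(a)\,t^2\,|D-h(t+i0)|^2},\qquad g_D(z)\sim\frac{D\,z^{-a}}{(D-r_c)^2}\quad(z\to\infty). \tag{15}$$

The last relation is a case of the ruin asymptotics of Ref. [10].

## 5. On the normalization of the tilted distribution

Let $M(p)=\int e^{px/L}d\pi$, and take $r_c<D<r(x^*)$ in (13). The measure $(D-r)^+\pi$ is finite and vanishes above $x^*$, while $Ee^{S_D}<\infty$. Hence $M(p)<\infty$ on $[0,1]$.

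Write $\pi_p=e^{px/L}\pi/M(p)$, and let $\langle\cdot\rangle_p$ denote averages under $\pi_p$. Put

$$Q_p(x)=[r(x)-h(p)](x-x_p),$$

which is nonnegative by (ii). Taking exponential moments in (13), and then differentiating in $p$, we obtain

$$\langle r\rangle_p=h(p)\quad(0\le p\le1),\qquad \langle Q_p\rangle_p=Lh'(p)\quad(0<p<1). \tag{16}$$

Next, write

$$x-x_p=\frac{r(x)-h(p)}{r'(x_p)}+\beta_p(x)Q_p(x),\qquad \beta_p(x)=\frac1{r(x)-h(p)}-\frac1{r'(x_p)(x-x_p)}.$$

The function $\beta_p(x)$ is bounded uniformly in $p$ and $x$. This follows from Taylor's formula near $x_p$ and from (ii) elsewhere. Its limit at $x_p$ is $-r''(x_p)/(2r'(x_p)^2)$. By (16),

$$\langle x\rangle_p-x_p=\langle\beta_pQ_p\rangle_p,\qquad|\langle x\rangle_p-x_p|\le CLh'(p). \tag{17}$$

The function $h'$ is integrable on $[0,1]$, although it is unbounded when $a\le2$. Since $(\ln M)'=\langle x\rangle_p/L$,

$$\ln M(p)=\frac1L\int_0^px_q\,dq+O(1)\quad\text{uniformly on }[0,1]. \tag{18}$$

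To identify the $O(1)$ term, fix $p\in(0,1)$ and $\delta>0$. Choose $q\in(p,1)$ with $x_q<x_p+\delta/2$. On $x>x_p+\delta$ we have $Q_p\le CQ_q$, and (18) gives $d\pi_p/d\pi_q\le Ce^{-(q-p)\delta/(2L)}$. This region thus contributes an exponentially small amount to $\langle Q_p\rangle_p$. Choosing $q<p$ gives the same conclusion for $x<x_p-\delta$. Therefore

$$\frac{\langle x\rangle_p-x_p}{L}\to-\frac{r''(x_p)h'(p)}{2r'(x_p)^2}=-\frac12\frac{d}{dp}\ln r'(x_p).$$

Dominated convergence, justified by (17), now gives

$$M(1)\sim\sqrt{\frac{r'(x_0)}{r_c'}}\;\exp\frac{x_c-V(x_c)}{L}. \tag{19}$$

The same estimate determines the shape of $\pi_1$. Put $\gamma=\min(a,2)$ and

$$w=\begin{cases}\left(|\Gamma(1-a)|\,L^{a-1}/r_c'\right)^{1/a},&1<a<2,\\[2pt] \left(L\ln(1/L)/(2r_c')\right)^{1/2},&a=2,\\[2pt] \left(\Gamma(1-a)\,L/r_c'\right)^{1/2},&2<a<3.\end{cases} \tag{20}$$

By (10), $\phi(\theta L/w)/(r_c'w)\to\theta^{\gamma-1}$. Also $x_c-x_p\sim\phi(1-p)/r_c'$ as $p\to1$. Let $W=(x-x_c)/w$. For each $\theta\ge0$, (17) gives

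$$\ln\langle e^{-\theta W}\rangle_1=\frac1L\int_{1-\theta L/w}^1(x_c-x_p)\,dp+O(\phi(\theta L/w))\to\frac{\theta^\gamma}{\gamma}. \tag{21}$$

By the continuity theorem, $W$ converges in law under $\pi_1$. The limit has the density $f_\gamma$ defined by $\int e^{-\theta y}f_\gamma(y)\,dy=e^{\theta^\gamma/\gamma}$.

For $\gamma=2$ this is the standard normal density. For $a<2$ it is a spectrally positive stable density [16]. It is continuous and positive, decays faster than any exponential on the left, and satisfies $f_a(y)\sim y^{-1-a}/|\Gamma(1-a)|$ as $y\to\infty$.

Since $r$ is bounded above, (16) bounds $\langle|r|\rangle_p$ uniformly in $p$. Hence

$$\langle(1+|r|)e^{-\theta W}\rangle_1=\langle e^{-\theta W}\rangle_1\langle1+|r|\rangle_{1-\theta L/w}=O(1),\qquad \langle|r-r_c|\rangle_1=O(w). \tag{22}$$

The second bound follows from the first, because $\langle|r-r_c|\rangle_1=2\langle(r_c-r)^+\rangle_1$ and $(r_c-r)^+\le Cw(1+|r|)e^{-W}$.

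## 6. Solution of the balance equation

Define $F(\ell)=\int_{x>\ell}r\,d\pi$. Evaluating (13) on $(\ell,\infty)$ gives, for every $D>0$,

$$U(\ell):=\frac{e^{\ell/L}F(\ell)}{M(1)}=\Big\langle(D-r)\,g_D\Big(\frac{\ell-x}{L}\Big);\ x\le\ell\Big\rangle_1. \tag{23}$$

Let $\ell\to\Phi>x_c$. We use (23) with two values of $D$.

First choose $\delta$ with $x_c+3\delta<\Phi$, and take $D=\inf_{x\ge x_c+\delta}r(x)>r_c$. The integrand is then nonpositive above $x_c+\delta$. By (15) and (22), $U(\ell')\le CL^a$ for all $\ell'\ge x_c+2\delta$. Since $r\ge r_c$ there,

$$\pi_1(\ell',\ell'+L]\le e\,U(\ell')/r_c\le CL^a.$$

Now take $D=r(\Phi)$ and $0<\eta<\delta/2$. On $(\ell-\eta,\ell]$ we have $|D-r|\le C\eta$ for small $L$. Dividing this range into intervals of length $L$ bounds its contribution by

$$C\eta L^a\sum_{j\ge1}j^{-a}.$$

On $x\le\ell-\eta$, the function $L^{-a}g_D((\ell-x)/L)$ is bounded. By (15) and (21) it converges in $\pi_1$-probability to $D(D-r_c)^{-2}(\Phi-x_c)^{-a}$. By (22), $D-r\to D-r_c$ in mean. Letting $\eta\to0$, we obtain

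$$U(\ell)\sim\frac{r(\ell)}{r(\ell)-r_c}\left(\frac{L}{\ell-x_c}\right)^a. \tag{24}$$

Appendix B shows that, if instead $(\ell-x_c)/w\to y\in\mathbb R$,

$$U(\ell)\sim r_c\,\frac Lw\,f_\gamma(y). \tag{25}$$

It also shows that for $a<2$, relation (24) holds whenever $(\ell-x_c)/w\to\infty$.

In all these cases $F(\ell+Lz)/F(\ell)\to e^{-z}$ for each real $z$. Appendix C proves that this property implies

$$\Theta_\ell\sim L/F(\ell). \tag{26}$$

A related link between level crossings and the stationary distribution of piecewise deterministic processes is given in Ref. [17].

## 7. Calculating the average FPT value

It remains to evaluate (8). Letting $p\to0$ in (16), Fatou's lemma gives $\langle Q_0\rangle_0\le CL$. Outside any fixed neighborhood of $x_0$ we have $1+|r|\le CQ_0$. Therefore $\int s^{-1}d\pi\to1/s(x_0)$.

Each descent must fall from $\ell$ to $\ell-L$, so optional stopping in (4) gives $\Theta_\ell F(\ell-L)\ge L$. Markov's inequality with (11) and (18) gives $F(x)\le Ce^{-V(x)/L}$. Hence

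$$\Theta_\ell\ge cLe^{V(\ell)/L},\qquad\langle T_\ell\rangle\sim\Theta_\ell/s(x_0). \tag{27}$$

By (19), (23), (26) and (27), $\langle T_\Phi\rangle\sim BL/U(\Phi)$, where

$$B=\frac1{s(x_0)}\sqrt{\frac{r'(x_c)}{r'(x_0)}}\;\exp\frac{V(x_c)+\Phi-x_c}{L}. \tag{28}$$

Substituting (24) and (25) gives the main result.

**Result 1.** *Assume (i) and (ii). For every fixed $\Phi\in(x_c,x^*)$,*

$$\boxed{\ \langle T_\Phi\rangle\sim B\left(1-\frac{r_c}{r(\Phi)}\right)\frac{(\Phi-x_c)^a}{L^{a-1}}\ } \tag{29}$$

*For $\Phi=x_c+wy$, uniformly for bounded $y$,*

$$\langle T_\Phi\rangle\sim\frac{B\,w}{r_c\,f_\gamma(y)}. \tag{30}$$

*If $1<a<2$, then for any fixed $K,\delta>0$, uniformly for $x_c-Kw\le\Phi\le x^*-\delta$,*

$$\langle T_\Phi\rangle\sim\frac{B\,w}{r(\Phi)\,f_a\big((\Phi-x_c)/w\big)}\cdot\frac{r(\Phi)-r_c}{r_c'\,(\Phi-x_c)}. \tag{31}$$

*The last factor equals 1 at $\Phi=x_c$.*

Uniformity holds because every sequence of thresholds in the stated range has a subsequence covered by (24) or (25). The tail of $f_a$ reduces (31) to (29) when $(\Phi-x_c)/w\to\infty$.

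Now suppose that the EP is triggered at a setpoint $A<\Phi$ and stops the reactor after a delay $t_a\ge0$. The reactor then restarts from $x_0$. The frequency of limit violations per unit operating time, relative to the unprotected value $1/\langle T_\Phi\rangle$, is asymptotically

$$\Lambda=P(T_\Phi\le T_A+t_a)\,\frac{\langle T_\Phi\rangle}{\langle T_A\rangle}.$$

Define the warning time

$$t_*(A)=\int_{p(A)}^1\frac{dq}{q\,s(x_q)\,r'(x_q)}. \tag{32}$$

It does not depend on $\Phi$, and it vanishes for $A\ge x_c$.

**Result 2.** *Fix $\Phi\in(x_c,x^*)$, $A\in(x_0,\Phi)$ and $t_a\ge0$.*

*(a) If $t_a<t_*(A)$, then $\Lambda\le e^{-c/L}$ for small $L$.*

*(b) If $t_a>t_*(A)$, then $\Lambda\to1$.*

*(c) If $t_a=0$ and $A>x_c$, then*

$$\Lambda\to1-\frac{r_c}{r(\Phi)}. \tag{33}$$

*For $t_a=0$ and $A=x_c+wy$, the limit (33) is multiplied by $\int_{-\infty}^yf_\gamma$.*

The proof is in Appendix D.

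## 8. Discussion of results

For a constant mean drift $v>0$ and a start at zero, Wald's identity and (P1) give $\Phi/v\le\langle T\rangle\le(\Phi+L)/v$. In that setting a formula of the type used in Ref. [2] is correct to leading order. Result 1 treats the stabilized reactor, where no such formula applies.

The value $a=2$ is special, as Ref. [2] suggested. In the present model this shows in the transition window, where the profile changes from stable to Gaussian and the width acquires a logarithm. Away from the window, (29) has no singularity at $a=2$.

Point kinetics with a source $q_0>0$, a reactivity rate $\rho$ and a Doppler coefficient $b>0$ has

$$v(x)=q_0+\rho x-bx^2,\qquad s(x)=\sigma x.$$

Assumptions (i) and (ii) hold, and $x_c$ is the positive root of

$$bx^2-(\rho+\sigma r_c)x-q_0=0.$$

Thus $x_c$ is the steady power that would result from raising $\rho$ by $\sigma\Gamma(3-a)/(a-1)$.

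For a fully explicit example take $a=2$, constant $s$ and $v=-b(x-x_0)$. Put $u=s/b=x_c-x_0$ and $H=\Phi-x_0>u$. Since $\int_0^1h(p)\,dp=2-\pi^2/6$, formula (29) becomes

$$\langle T_\Phi\rangle\sim\frac{(H-u)^3}{sLH}\exp\frac{H-(2-\pi^2/6)\,u}{L}.$$

Gaussian noise of the same variance gives the exponent $H^2/(uL)$. At $H=3u$ this is $9u/L$, whereas the exponent for the bursts is about $2.64\,u/L$. In the same example an instantaneous EP set above $x_c$ leaves two thirds of the violations. An EP with delay $t_a$ gives an exponential reduction if $A-x_0<u\,h(e^{-bt_a})$.

## 9. Conclusion

For truncated Lévy bursts with feedback, the mean FPT near and above the critical level is given by (29)–(31), with relative error tending to zero. The EP reduces the frequency of violations exponentially if its delay is shorter than $t_*(A)$. With a longer delay it has no effect to leading order. An exponential reduction therefore requires a setpoint below $x_c$, however distant the safety limit is.

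The model is a point model with instantaneous feedback and no separate delayed-neutron groups. The results are asymptotic, and no error bound at finite $L$ is claimed. For $a\ge2$, the intermediate range $w\ll\Phi-x_c\ll1$ is not covered.

## Appendix A: Estimates for a cycle

Equation (4) has a unique local solution. It cannot explode, because the drift points towards $x_0$. On $(0,\infty)$,

$$\mathcal L(1/x)=x^{-3}\Big[xr(x)+L\int\frac{z^2x}{x+Lz}\,\nu(dz)\Big].$$

By (i) this is negative near zero, and hence bounded above. So zero is never reached.

Property (P1) follows from the compensation formula for jumps and the inequality $\bar\nu(u+z)\le e^{-z}\bar\nu(u)$, which holds because $k$ decreases.

During the ascent, jumps from $[x_0-\delta,\ell]$ over $\ell$ occur at rate at least $\lambda=L^{-1}\bar\nu((\ell-x_0+\delta)/L)$. The mean time spent in this interval is therefore at most $1/\lambda$. By (4) and (P1),

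$$E\int_0^{\tau_\ell\wedge t}(-r(Y_u))\,du\le\ell+L-x_0.$$

Below $x_0-\delta$ we have $-r\ge c$. The mean integral of $1+|r|$ over the ascent is thus at most $C(1+1/\lambda)$.

For the descent take $f(x)=x-x_0+1-e^{-(x-x_0)}$. On $x\ge x_0$,

$$\mathcal Lf\le-r(x)-L^{-1}\kappa(-L)e^{-(x-x_0)}\le-cL.$$

Dynkin's formula and (P1) bound the mean length of the descent by $C/L$. Taking $\ell=x_0+\delta$ and using (5) completes (P2).

For (P3), choose $x'\in(x_0,\min(x,x_c))$. Above $x'$ we have $r\ge r(x')$, and above $x_0$ the process is a supermartingale. The probability in question is therefore at most

$$P(LS_{r(x')}>\ell-x)+\frac{x'-x_0}{\ell-x_0}.$$

Let $L\to0$ and then $x'\to x_0$.

## Appendix B: The balance equation near the critical level

**The window.** Let $(\ell-x_c)/w\to y$. Put

$$D=r(\ell),\qquad t=\frac{\ell-x}{w},\qquad K_L(t)=\frac{r_c'w^2}{L}\,g_D(wt/L).$$

Then (23) reads

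$$\frac wL\,U(\ell)=\Big\langle\frac{D-r}{r_c'w}K_L(t);\ t\ge0\Big\rangle_1. \tag{34}$$

Fix $\theta_0>0$ with $y+\theta_0^{\gamma-1}>0$. For $\theta\ge\theta_0$ and $p=1-\theta L/w$, (14) gives

$$\int_0^\infty e^{-\theta t}K_L(t)\,dt=\frac{r_c'w\,h(p)}{p\,[D-h(p)]}\to\frac{r_c}{y+\theta^{\gamma-1}}.$$

The function $e^{-\theta_0t}K_L(t)$ is an integrable mixture of exponentials, so it decreases. It follows that $tK_L(t)\le Ce^{\theta_0t}$. By monotonicity and the continuity theorem, $K_L\to r_cK$ locally uniformly on $(0,\infty)$. Here

$$K(t)=t^{\gamma-2}E_{\gamma-1,\gamma-1}(-yt^{\gamma-1})$$

is the Mittag-Leffler kernel, whose Laplace transform is $1/(y+\theta^{\gamma-1})$.

The factor $(D-r)/(r_c'w)$ tends to $t$ locally uniformly and is at most $C(1+|r|)t$. The integrand in (34) is therefore bounded on bounded ranges of $t$. By (22) with $\theta=2\theta_0$, the range $t>N$ contributes $O(e^{-\theta_0N})$. Since the limit law in (21) has no atoms,

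$$\frac wL\,U(\ell)\to r_c\int_0^\infty tK(t)f_\gamma(y-t)\,dt.$$

To evaluate the integral, consider the continuous function

$$\xi\mapsto\int_0^\infty K(t)(y-\xi+t)f_\gamma(\xi-t)\,dt.$$

It is the convolution of $K$ with $(y-\xi)f_\gamma(\xi)$, whose two-sided Laplace transform is $(y+\theta^{\gamma-1})e^{\theta^\gamma/\gamma}$. The convolution therefore equals $f_\gamma(\xi)$. Setting $\xi=y$ proves (25).

**The intermediate range for $a<2$.** Let $\Delta=\ell-x_c\to0$ with $\Delta/w\to\infty$. By (10), as $t\downarrow1$,

$$r_c-h(t+i0)\sim|\Gamma(1-a)|(t-1)^{a-1}e^{-i\pi(a-1)}.$$

This lies in a sector that avoids the negative axis. Hence $|D-h(t+i0)|\ge c(D-r_c)$ on a fixed interval $1<t<1+\varepsilon$, for all $D>r_c$. The rest of $m_D$ contributes at most $e^{-\varepsilon z}$ to $g_D(z)$. For $0<D-r_c\le1$, the density in (15) thus gives

$$g_D(z)\le C(D-r_c)^{-2}(1+z)^{-a}.$$

By dominated convergence, the asymptotic relation in (15) remains valid whenever $(D-r_c)z^{a-1}\to\infty$.

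Put $N=L^a\Delta^{-1-a}$, and apply (23) with $D=r(x_c+\Delta/4)$. By (22), $U\le CN$ above $x_c+\Delta/3$. Every interval of length $L$ there has $\pi_1$-mass at most $CN$.

Now apply (23) with $D=r(\ell)$. The range $x>x_c+\Delta/2$ contributes at most

$$CN\sum_{1\le j\le\Delta/L}jL\,\Delta^{-2}j^{-a}\le CN(w/\Delta)^a=o(N).$$

On the remaining range, $(D-r_c)^2(\Delta/L)^ag_D((\ell-x)/L)$ is bounded and tends to $r_c$ in probability. By (22), $(D-r)/(D-r_c)\to1$ in mean. This proves (24).

## Appendix C: Mean length of a cycle

Suppose that $\ell\to\ell_\infty\ge x_c$ and that $F(\ell+Lz)/F(\ell)\to e^{-z}$ for each real $z$. Put $m=\ell-L$ and $D=r(\ell_\infty)$. Let $O_L$ be the overshoot over $m$ in units of $L$.

It suffices to prove (26) along subsequences on which $O_L$ converges in law. By (P1) and quantile coupling, we may assume that $O_L\to O$ almost surely and $O_L\le\mathbf e$.

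During the descent, the process $\xi_t=(Y_{\tau_m+Lt}-m)/L$ satisfies

$$\xi_t=O_L+Z_t-\int_0^tr(m+L\xi_u)\,du,$$

with $Z$ independent of the overshoot. It converges locally uniformly to $O+Z_t-Dt$.

Fix $x'\in(x_0,x_c)$. Until $Y$ reaches $x'$, we have $\xi_t\le\mathbf e+Z_t-r(x')t$. This majorant is eventually negative, and its mean time above zero is finite. By (P3), the mean number of later passages from $x'$ over $m$ in the same cycle tends to zero. Each such passage has a majorant of the same law, so their total contribution vanishes.

Dominated convergence now gives, for $z\ge0$,

$$\frac{\Theta_mF(m+Lz)}{L}\to D\,E\int_0^\infty\mathbf 1\{O+Z_t-Dt>z\}\,dt=E(O+S_D-z)^+. \tag{35}$$

To check the last equality, integrate both sides against $e^{pz}dz$ over $\mathbb R$, with $p>0$ small. By (12), both give $D\,Ee^{pO}/(p^2[D-h(p)])$.

The hypothesis on $F$ forces $E(O+S_D-z)^+=c_0e^{-z}$ with $c_0>0$. Differentiating gives $P(O+S_D>z)=c_0e^{-z}$ for $z>0$.

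The maximum of $\xi$ over the descent converges in law to $O+S_D$. Hence (7) gives $\Theta_m/\Theta_\ell\to c_0/e$. By (35) with $z=1$, also $\Theta_mF(\ell)/L\to c_0/e$. Dividing the two relations proves (26).

## Appendix D: Efficiency of the emergency protection

**Zero delay.** Let $\mu$ be the mean occupation measure of the ascent to $A$. By the compensation formula,

$$P(T_\Phi=T_A)=L^{-1}\int\bar\nu\Big(\frac{\Phi-x}L\Big)\,\mu(dx).$$

Replacing $\mu$ by $\Theta_A\pi$ on $x\le A$ gives an upper bound. By (5) and (21), this bound is asymptotic to

$$\Theta_AM(1)e^{-\Phi/L}L^{a-1}(\Phi-x_c)^{-a}\,\pi_1(x\le A). \tag{36}$$

For a lower bound, restrict the integral to $x\le A-\eta w$, with $\eta>0$. The measure $\Theta_A\pi-\mu$ has mass $O(1/L)$, so its contribution is at most $CL^{a-2}e^{(A-\eta w-\Phi)/L}$. This is negligible compared with (36), because $\Theta_AM(1)\ge cLe^{A/L}$ by (23)–(26), and $w/L\ge cL^{-1/2}$.

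Letting $\eta\to0$ shows that (36) is the exact asymptotic value. Multiplying by $\Theta_\Phi/\Theta_A$ and using (21), (24) and (26) proves part (c).

**General delay.** Let $\mathcal E$ be the event that the first $A$-cycle passes $\Phi$. By (7), (27) and (29),

$$\Lambda\sim\frac{P(T_\Phi\le T_A+t_a)}{P(\mathcal E)},\qquad P(\mathcal E)\ge e^{-[V(\Phi)-V(A)+o(1)]/L}. \tag{37}$$

Fix $x'=x_0+\delta<A$, with $\delta$ small and $3\delta<V(A)$. Define

$$p_\eta(x)=\max\{p\in[0,1]:G_x(p)\le\eta\},\qquad\Psi(\eta)=\int_A^\Phi p_\eta(x)\,dx.$$

For $\eta>0$ the function $p_\eta$ is continuous on $[x_0,\Phi]$. For small $\eta\le0$ it is defined and continuous on $[x',\Phi]$.

Since $G_x$ is convex, $p_\eta(x)$ is concave in $\eta$. Its derivative at $\eta=0$ is $1/[s(x)p(x)h'(p(x))]$ for $x<x_c$, and zero for $x>x_c$. Monotone convergence of the difference quotients gives

$$\Psi(0)=V(\Phi)-V(A),\qquad\Psi'(0)=t_*(A). \tag{38}$$

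Let $\chi$ be smooth, with $0\le\chi'\le1$ and $\chi'$ compactly supported in $(x_0,\infty)$. The generator (1) maps $e^{\chi/L}$ to

$$L^{-1}[G_x(\chi'(x))+o(1)]\,e^{\chi/L}.$$

The error is uniform in $x$, being at most $C\int\min(Lz^2,1)z^{-a}dz$.

Given $\varepsilon>0$, choose $\chi'$ uniformly close to $p_\eta$ on $[x',\Phi]$, so that $G_x(\chi')\le\eta+\varepsilon$ there. For $\eta>0$ this inequality can be kept for all $x\le\Phi$ by cutting $p_\eta$ off between $x_0$ and $x'$, since $G_x$ is convex and $G_x(0)=0$. For small $L$,

$$\exp\{[\chi(X(t))-(\eta+2\varepsilon)t]/L\}$$

is then a supermartingale while $X$ stays in the corresponding region.

Start this supermartingale at $T_A$. By (P1), the overshoot contributes at most the factor $Ee^{\min(\mathbf e,(\Phi-A)/L)}=O(1/L)$. Optional stopping, followed by refinement of the approximation, gives the bound

$$\exp\{-[\Psi(\eta)-\eta t_a-o(1)]/L\} \tag{39}$$

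for the probability of each of the following events:

- for $\eta>0$, the event $T_\Phi-T_A\le t_a$;
- for small $\eta<0$, the event that $T_\Phi-T_A>t_a$ with no visit to $x'$ between $T_A$ and $T_\Phi$.

If $t_a<t_*(A)$, take $\eta>0$ small. Then (37)–(39) prove part (a).

If $t_a>t_*(A)$, the events $\mathcal E$ and $\{T_\Phi\le T_A+t_a\}$ can differ in only three ways.

1. The limit is passed late, with no visit to $x'$. By (38) and (39) with small $\eta<0$, this has probability $o(P(\mathcal E))$.

2. After $T_A$ the process visits $x'$ and then passes $\Phi$ before reaching $x_0$. Every $x'$-cycle goes through $x'$ in its descent. By (7) and (P2), the probability is at most $\Theta_{x'}/\Theta_\Phi\le e^{3\delta/L}/\Theta_\Phi$. By (27), this is $o(P(\mathcal E))$.

3. The process returns to $x_0$ and then passes $\Phi$ within time $t_a$. The supermartingale started at $x_0$, with $\eta\downarrow0$, bounds the probability by $e^{-[V(\Phi)-V(x')-o(1)]/L}$. This is also $o(P(\mathcal E))$.

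Hence $\Lambda\to1$, which proves part (b).
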